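\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathcal O}
\newcommand{\sG}{\mathcal G}
\newcommand{\sN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Good bases for arbitrary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

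\begin{abstract}
A good basis of the Brieskorn lattice of any polynomial of degree $d$ in $n$ variables, in any cohomological degree, can be computed with $d^{O(n)}$ operations. Neither tameness nor finiteness of the critical locus is needed. The basis satisfies optimal degree bounds, and for tame polynomials it is self--dual. The main step expresses the lattice as a limit of the lattices of a tame deformation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:\C^n\to\C$, $n\ge2$, be any polynomial of degree $d\ge2$ with coefficients in a field $K\subset\C$. For $1\le i\le n$, the Gauss--Manin system
\[
M^i:=H^i(\Omega^\bullet[\tau],\dd-\tau\dd f)
\]
describes the $(i-1)$--st cohomology of the fibres of $f$. Put $\theta:=\tau^{-1}$ and $G^i:=M^i[\theta]$. This is a free $\C[\tau,\theta]$--module of finite rank $\mu$. It carries an action of $t=f+\theta^2\partial_\theta$ and a V--filtration $V_\bullet$ at $\tau=0$.

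The Hodge filtration of $M^i$ generates the Brieskorn lattice
\[
G_0^i:=\sum_p\theta^pF_pM^i\subset G^i
\]
\cite{Sab08,SY15}. If $f$ is cohomologically tame, only $G^n$ is non--zero, and $G^n_0$ is the image of $\Omega^n[\theta]$. In general this image is too large and need not be finitely generated. A $\C[\theta]$--basis $\ul\phi$ of $G_0^i$ is \emph{good} if
\[
t\ul\phi=\ul\phi(A_0+\theta A_1),\qquad A_1=\operatorname{diag}(\alpha_1,\dots,\alpha_\mu),\qquad\phi_\nu\in V_{\alpha_\nu},
\]
with $A_0$ constant. The $\alpha_\nu$ form the spectrum at infinity.

Good bases go back to M.~Saito \cite{Sai89} for germs and to C.~Sabbah \cite{Sab06} for tame polynomials. A.~Douai \cite{Dou99} computed them in the convenient non--degenerate case, and M.~Schulze \cite{Sch05} for all cohomologically tame polynomials. Schulze approximates $G_0^n$ by generators of degree at most $k$ and relations of degree at most $l$. He increases $k$ and $l$, with no bound, until the spectrum has the right mean value. Both the approximation and the stopping test fail without tameness (Section \ref{examples}).

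We remove the hypothesis and prove optimal bounds. Give $x_j$ and $\dd x_j$ the \emph{weighted degree} $1$, and $\theta$ the weighted degree $d$.

\begin{thm}\label{main}
For every $f$ and $1\le i\le n$, Algorithm \ref{B} computes forms $\phi_1,\dots,\phi_\mu\in\Omega^i[\theta]$ over $K$ that represent a good basis of $G^i_0$, together with $A_0$ and $A_1$.
\begin{enumerate}
\item The algorithm is deterministic and uses $d^{O(n)}$ arithmetic operations and zero tests in $K$. For rational coefficients of bit size at most $b$, it uses $(d^nb)^{O(1)}$ bit operations.
\item The form $\phi_\nu$ has weighted degree at most $d\alpha_\nu$, and $i/d\le\alpha_\nu\le i-i/d$. In particular, its coefficients have degree at most $i(d-2)$ in $x$.
\item If $f$ is cohomologically tame, the higher residue pairing has a constant matrix in this basis.
\end{enumerate}
\end{thm}

Fermat polynomials attain the bounds in (2). For them $\mu=(d-1)^n$, so the exponent in (1) is optimal up to a constant factor if $d\ge3$. In the tame case, (2) shows that the optimal bound for the degree $k$ of generators is $n(d-2)$. The index $l$ does not occur in our method. We have not optimized the constant in (1), and the algorithm has not been implemented.

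The idea is to deform $f$ to $f+s\sum_jx_j^{d+1}$. For $s\ne0$ the Brieskorn lattice has a monomial basis, and its periods satisfy an explicit differential equation in $s$. Theorem \ref{limit} says that $G_0^n$ consists exactly of the values at $s=0$ of those forms on which all formal solutions without exponential factor grow at most logarithmically. After bounding degrees and exponents, this is a finite linear condition. The lattices $G_0^i$ with $i<n$ embed in the top lattice of an explicit auxiliary polynomial. Resolution of singularities is used only in the proofs.

Gr\"obner bases in the Weyl algebra compute $M^i$ as a $\mathcal D$--module \cite{OT01}. They have also been applied to Hodge filtrations \cite{RS18,Bla21,LP26}, to our knowledge without single exponential bounds. Deformation to a smooth hypersurface gives such bounds for Picard--Fuchs equations \cite{BLS13}, but yields no Hodge data. A topological counterpart of our specialization map appears in \cite{MPT22}. Degree bounds for untwisted de~Rham cohomology are given in \cite{DD90,Sche12}. The mere existence of good bases (Section \ref{vfil}) is essentially known from \cite{Sab97,Sab06,SY15}; see also \cite{QZ26}. We prove it in the form that the algorithm needs.

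We write $\Omega^\bullet$ for the polynomial forms on $\C^n$, and from now on $k:=\C(\theta)$. The \emph{degree} of a form is the degree of its coefficients in $x$. A form is \emph{closed} if $\theta\dd-\dd f$ annihilates it.

\section{Gauss--Manin system}

For a regular function $\varphi$ on a smooth affine variety $X$, define $M^i(X,\varphi)$ and $G^i(X,\varphi)$ as above, with $\partial_t=\tau$ and $t=\varphi-\partial_\tau$. Then $M^i=H^{i-\dim X}\varphi_+\sO_X$ underlies a mixed Hodge module on $\A^1$ of weights $\ge i$.

Choose a smooth projective $\ol X\supset X$ with normal crossing boundary $D$ such that $\varphi$ extends to a morphism $\ol X\to\PP^1$, with pole divisor $P$. We index the Hodge filtration so that $F_pM^i$ is the image of
\begin{equation}\label{hodge}
\HH^i\Bigl(\ol X,\bigoplus_{0\le j\le p+\bullet-i}\Omega^\bullet_{\ol X}(\log D)(*P)\,\tau^j\Bigr).
\end{equation}
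Thus $F_{-1}=0$, and $F_p$ induces $F^{i-1-p}$ on $H^{i-1}$ of a general fibre.

For a regular holonomic module $Q$ on $\A^1$, the module $Q[\theta]$ is free of finite rank over $\C[\tau,\theta]$. It vanishes exactly when $Q$ is constant \cite[V.2]{Sab02}.

We use the following properties of mixed Hodge modules $Q$ \cite{Sai88,Sai90}. Here $V^\bullet$ is the Kashiwara--Malgrange filtration along a smooth divisor $z=0$, with $z\partial_z-\beta$ nilpotent on $\gr_V^\beta$.
\begin{itemize}
\item[(H1)] Morphisms and projective direct images are strict for $F$.
\item[(H2)] For $\beta>-1$ one has $V^\beta Q=V^\beta(Q[1/z])$ and $F_pV^\beta Q=V^\beta Q\cap(F_pQ)[1/z]$. For the Hodge module $Q[1/z]$, the second formula also holds for $\beta=-1$, and $F_p=\sum_j\partial_z^jF_{p-j}V^{-1}$.
\item[(H3)] The nearby cycles $\bigoplus_{0\le\beta<1}\gr^\beta_VQ$, with the induced filtration, form a mixed Hodge module. The semisimple part of the monodromy is an automorphism of it, and the nilpotent part is a morphism of type $(-1,-1)$.
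\item[(H4)] $F_p\sO(*\Delta)\subset\sO((p+1)\Delta)$ for an effective divisor $\Delta$, with equality for $p\ge0$ where $\Delta$ is smooth \cite[0.9]{Sai93}.
\end{itemize}

Let $X=\C^n$. The cokernel of $\tau$ on $\Omega^\bullet[\tau]$ is the de~Rham complex. By the Poincar\'e lemma, $\tau$ is surjective on $M^i$ for $i\ge1$ and injective for $i\ge2$. Hence $G^i=M^i$ for $i\ge2$, and $G^1$ is the quotient of $M^1$ by its constant part. In both cases $G^i$ is a mixed Hodge module on which $\partial_t$ is bijective.

\begin{lem}\label{van}
Let $Q$ be a mixed Hodge module on $\PP^1$, and let $V^\bullet$ refer to $z=1/t$. Then $H^1(F_pQ)=0$, and $H^1(F_pV^\beta Q)=0$ for $0\le\beta\le1$. If $\partial_t$ is bijective on $Q(\A^1)$, then so is $\partial_t:H^0(F_pV^0Q)\to H^0(F_{p+1}V^1Q)$.
\end{lem}
\begin{proof}
Since $\dd t=-z^{-2}\dd z$, the complex $\partial_t:V^0\to V^1$ is the logarithmic de~Rham complex. It is filtered quasi--isomorphic to the de~Rham complex of $Q[1/z]$ \cite[3.11]{Sai90}. By (H1), the hypercohomology of $F_pV^0\to F_{p+1}V^1$ therefore injects into the cohomology of $\partial_t:Q(\A^1)\to Q(\A^1)$.

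In particular $\HH^2=0$, so $H^1(F_pV^0)$ maps onto $H^1(F_{p+1}V^1)$. Each sheaf in the first claim contains $F_pV^1$ with quotient supported at $\infty$, so its $H^1$ is a quotient of $H^1(F_pV^1)$. Induction on $p$, starting where $F_p=0$, proves the first claim. If $\partial_t$ is bijective, the whole hypercohomology vanishes, which gives the second.
\end{proof}

\section{Brieskorn lattice}\label{families}

By \eqref{hodge}, the lattice $G_0^i(X,\varphi)=\bigcup_p\theta^pF_p$ is the image of
\begin{equation}\label{lattice}
\HH^i\bigl(\ol X,(\Omega^\bullet_{\ol X}(\log D)(*P)[\theta],\theta\dd-\dd\varphi)\bigr).
\end{equation}
An element $u$ lies in it if and only if $\tau^pu$ comes from $F_p$ for all large $p$. So (H1) has the following consequence.
\begin{itemize}
\item[(H5)] If a morphism of mixed Hodge modules on $\A^1$ becomes injective when $\tau$ is inverted, then the lattice of the source is the preimage of the lattice of the target.
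\end{itemize}

The next lemma is Dwork's trick \cite{DMSS00}, with the lattices taken into account.

\begin{lem}\label{dwork}
Let $Z=\{h_1=\dots=h_r=0\}\subset X$ be smooth of codimension $c$, and let $\Phi=\varphi+\sum y_lh_l$. There is an isomorphism $G^i(Z,\varphi)\cong G^{i+2c}(X\times\A^r,\Phi)$ that maps $\theta^cG_0$ onto $G_0$.
\end{lem}
\begin{proof}
The map $(x,y)\mapsto(x,\Phi)$ makes $(X\setminus Z)\times\A^r$ a bundle of affine spaces over $(X\setminus Z)\times\A^1$. The Gauss--Manin systems of $\Phi$ on this open set are therefore constant. So the Gysin morphism of $Z\times\A^r$ becomes bijective when $\tau$ is inverted. With our indexing it raises $F$ by $c$, and (H5) applies.
\end{proof}

We also need the top cohomology in families. Let $S$ be a point, $\A^1$ or $\Gm$, and let $\Phi\in\sO(S)[x]$ have degree $e$ in $x$. Let $\sN$ be the top direct image of $\sO$ under $(\Phi,\pr):\C^n\times S\to\PP^1\times S$. Its sections over $\A^1\times S$ form the cokernel of $\dd-\tau\dd\Phi$ in $\Omega^n[\tau]\otimes\sO(S)$, and $\tau$ is bijective on it. Let $E$ be the image of $\Omega^n[\theta]\otimes\sO(S)$ in this cokernel.

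\begin{lem}\label{compare}\
\begin{enumerate}
\item $F_p\sN(\A^1\times S)\subset\tau^pE$. A section of $F_p\sN$ over $\PP^1\times S$ is the class of a form $\sum_{j=0}^p\omega_j\tau^j$ with $\omega_j\in\Omega^n\otimes\sO(S)$ of degree at most $(p+1)(3e+1)$.
\item If the relative critical locus $\Sigma$ is finite over $S$ and $E$ is finite over $\sO(S)[\theta]$, then $E=\bigcup_p\theta^pF_p\sN(\A^1\times S)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Delta\subset\PP^n\times\PP^1\times S$ be the sum of the closure of $\{t=\Phi\}$ and the two divisors at infinity. It has bidegree $(e+1,2)$. Put
\[
F_pC^q:=\Omega^q_{\PP^n}\otimes F_{p+q-n}\sO(*\Delta).
\]
Take polar parts along $t=\Phi$ and write $\tau^j$ for $\partial_t^j(t-\Phi)^{-1}$. By the Poincar\'e lemma and (H1), this identifies $R^n\pr_*F_pC^\bullet$ with $F_p\sN$, and $R^n\pr_*\gr_p^FC^\bullet$ with $\gr_p^F\sN$.

(1) Restriction to $\C^n$ gives the inclusion. By the Leray spectral sequence, a section over $\PP^1\times S$ comes from $\HH^n(F_pC^\bullet)$. By (H4), $F_pC^\bullet$ lies in the complex with terms $\Omega^q_{\PP^n}((p+q-n+1)\Delta)$, $q\ge n-p$. These terms have no higher cohomology, by Bott's formula. So the section is represented by $\eta/(t-\Phi)^{p+1}$, where $\eta$ has degree at most $(p+1)(e+1)$ in $x$ and at most $2(p+1)$ in $t$. Now expand $\eta$ in powers of $t-\Phi$.

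(2) Let $E'\subset E$ be the union. For $p>n$, the restriction of $\gr_p^FC^\bullet$ to $\C^n\times\A^1\times S$ is the Koszul complex of $\dd\Phi$ on the graph. Its cohomology is supported on $\Sigma$, which is closed in $\PP^n\times\A^1\times S$. By excision, every class lifts to a class with support in $\Sigma$ on the latter space. Hence $\gr^F_p\sN(\A^1\times S)$ maps onto the top Koszul cohomology, and $E=E'+\theta E$. Since $E$ is finite and $F$ is exhaustive, $\theta^aE\subset E'$ for some $a$. Therefore $E=E'$.
\end{proof}

For cohomologically tame $f$, the module $E$ is finite \cite{Sab06}. So (2) recovers Sabbah's result that $G_0^n$ is the lattice considered in \cite{Sch05}.

\section{V--filtration}\label{vfil}

Let $G=G^i$ and $G_0=G_0^i$, and let $\sG$ be the direct image of $G$ on $\PP^1$. The V--filtration is the unique exhaustive, discretely indexed filtration of $G$ by finite $\C[\tau]$--modules stable under $\tau t$ such that $V_{\alpha+1}=\theta V_\alpha$ and $N:=\tau t-\alpha$ is nilpotent on $\gr^V_\alpha$. For $0<\alpha\le1$ put $H_\alpha:=\gr^V_\alpha G$. Let $F_pH_\alpha$ be the image of $V_\alpha\cap\tau^pG_0$.

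\begin{prop}\label{mhs}
Let $0<\alpha\le1$. Then $V_\alpha\cap\tau^pG_0=H^0(\PP^1,F_pV^{1-\alpha}\sG)$, and $H_\alpha=\gr_V^{1-\alpha}\sG$ as filtered spaces. In particular $F_{-1}H_\alpha=0$, $F_{i-1}H_\alpha=H_\alpha$ and $G_0\cap V_0=0$.
\end{prop}
\begin{proof}
Put $\Gamma_\alpha:=H^0(V^{1-\alpha}\sG)$ for $0\le\alpha\le1$. By Lemma \ref{van}, $\tau F_p\Gamma_1=F_{p+1}\Gamma_0$ and $F_p\gr_\alpha^\Gamma=F_p\gr_V^{1-\alpha}\sG$.

The spaces $\theta^q\Gamma_\alpha$ thus form a filtration with the required nilpotency. It is exhaustive because $\partial_t$ raises the order at infinity by one. Choose $p_0$ such that $F_{p_0}\Gamma_1$ maps onto $\Gamma_1/\Gamma_0$. Then $F_p\Gamma_1=F_{p_0}\Gamma_1+\tau F_{p-1}\Gamma_1$ for $p>p_0$, so $\Gamma_1$ is finite over $\C[\tau]$. Hence $\Gamma_\alpha=V_\alpha$.

If $u\in\Gamma_1$ and $\tau^ju\in F_{p+j}$, then $j$ applications of Lemma \ref{van} give $u\in F_p$. Hence $V_\alpha\cap\tau^pG_0=F_p\Gamma_\alpha$. The last claims hold because $F_{-1}G=0$ and $F_{i-1}G$ has full rank.
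\end{proof}

\begin{defn}
A \emph{splitting} is an endomorphism $Y$ of $\bigoplus_\alpha H_\alpha$ such that
\[
(Y-\alpha-p)F_pH_\alpha\subset F_{p-1}H_\alpha,\qquad[Y,N]=N.
\]
\end{defn}

These conditions are linear equations for $Y$. They are solvable: by (H3), Deligne's bigrading of the limit mixed Hodge structure gives a solution. For any solution, the eigenspaces $H_{\alpha,p}$ for the eigenvalues $\alpha+p$ split $F_\bullet H_\alpha$, and $NH_{\alpha,p}\subset H_{\alpha,p+1}$.

Identify $H_\alpha$ with the generalized $\alpha$--eigenspace of $\tau t$ in $\widehat G:=G\otimes\C(\!(\tau)\!)$. Call the elements of $\theta^qH_\alpha$ \emph{homogeneous of degree} $\alpha+q$. Put $U:=\bigoplus\theta^pH_{\alpha,p}$, so that $\widehat G=U[\theta]\oplus\tau U[[\tau]]$. The following construction is due to M.~Saito \cite{Sai89}.

\begin{prop}\label{saito}
For $u\in U$ there is a unique $\phi(u)\in G_0$ with $\phi(u)-u\in\tau U[[\tau]]$. A homogeneous basis of $U$ is mapped to a good basis, and the degrees are the $\alpha_\nu$. In particular, $G_0\cap V_i$ generates $G_0$.
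\end{prop}
\begin{proof}
The projection $G_0\to U[\theta]$ respects $V_\bullet$. It is bijective on $\gr^V$, because $\gr^V_{\alpha+q}G_0=\theta^qF_qH_\alpha$. On both sides $V_0=0$. So it is a filtered isomorphism.

The element $\theta^j\phi(u)$ has leading term $\theta^ju$ for homogeneous $u$, so we obtain a $\C[\theta]$--basis. If $u$ has degree $\beta$, then $(\tau t-\beta)u\in\tau U$. Hence $t\phi(u)-\beta\theta\phi(u)\in G_0\cap U[[\tau]]=\phi(U)$.
\end{proof}

\section{Spectrum and degree}

\begin{prop}\label{degree}
Every element of $G_0\cap V_\beta$ is the class of a closed form in $\Omega^i[\theta]$ of weighted degree at most $d\beta$.
\end{prop}
\begin{proof}
Write $\beta=\alpha+p$ with $0\le\alpha<1$, and write the element as $\theta^pu$ with $u\in V_\alpha\cap\tau^pG_0$. Choose $\ol X$ with a morphism $\pi:\ol X\to\PP^n$ extending the identity of $\C^n$. Let $H$ be the hyperplane at infinity, so that $P\le d\pi^*H$.

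We use the Kontsevich bundles \cite[\S1.3 and Thm.~1.11]{SY15}. Let $\Omega_f^q(\alpha)$ consist of those $\omega$ for which $\omega$ and $\dd f\wedge\omega$ lie in $\Omega^\bullet_{\ol X}(\log D)(\lfloor\alpha P\rfloor)$. The $i$--th direct image on $\PP^1_\tau$ of
\[
\bigl(\Omega^\bullet_f(\alpha)\boxtimes\sO(\bullet\cdot\infty),\ \dd-\tau\dd f\bigr)
\]
is a vector bundle $\mathcal K$ whose sections over $\tau\ne\infty$ form $V_\alpha$. The truncations in degrees $\ge q$ have as direct images subbundles of $\mathcal K$, and the $q$--th graded piece is a sum of copies of $\sO(q)$. The sections of $\mathcal K$ over $\tau\ne0$ form $\tau^iG_0$, because the inclusion of $\Omega_f^\bullet(\alpha)[\theta]$ in the complex \eqref{lattice} is a quasi--isomorphism (cf.\ \cite[\S1]{ESY17}).

Thus $u$ is a global section of $\mathcal K(p-i)$. Negative line bundles have no sections, so $u$ lies in the subbundle given by $q\ge i-p$. By the Leray spectral sequence, $u$ comes from $\HH^i(\ol X,\bigoplus_j\Omega_f^\bullet(\alpha)\tau^j)$. Here and below, $0\le j\le p+q-i$ in degree $q$. For $a\ge0$ consider the complexes with terms
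\[
\mathcal X_a^q:=\bigoplus_j\Omega^q_{\ol X}(\log D)(\lfloor(a+jd)\pi^*H\rfloor)\tau^j,\quad
\mathcal P_a^q:=\bigoplus_j\Omega^q_{\PP^n}(\log H)(\lfloor a+jd\rfloor H)\tau^j.
\]
We have shown that $u$ comes from $\HH^i(\mathcal X_{d\alpha})$.

Next we descend to $\PP^n$. The Serre dual complexes, with the transposed differential, have summands
\[
\Omega^{n-q}_{\ol X}(\log D)(-D-\lfloor c\pi^*H\rfloor),\qquad\Omega^{n-q}_{\PP^n}(\log H)(-(1+\lfloor c\rfloor)H),
\]
where $c=a+jd$. For integers $m\ge1$ we have $m\lfloor c\rfloor\le\lfloor mc\rfloor$ and $m(1+\lfloor c\rfloor)\ge1+\lfloor mc\rfloor$. So $\pi^*$ maps $\mathcal P_a$ to $\mathcal X_a$, and it maps the dual of $\mathcal P_a$ to the dual of $\mathcal X_a$.

By Serre duality, the second map has a transpose $\pi_*:\HH^i(\mathcal X_a)\to\HH^i(\mathcal P_a)$. It is compatible with increasing $a$, and $\pi_*\pi^*=\mathrm{id}$ since $\pi$ is birational. For $a\to\infty$, both sides become the cohomology of the same complex on $\C^n$, and $\pi^*$ becomes the identity. Hence so does $\pi_*$, and $u$ comes from $\HH^i(\mathcal P_{d\alpha})$.

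Finally, $\Omega^q_{\PP^n}(\log H)(cH)$ is a sum of copies of $\sO(c-q)$. For an integer $c\ge0$ it has no higher cohomology, and its sections are the polynomial forms of weighted degree at most $c$. So $u$ is the class of a closed form $\sum_{j\le p}\omega_j\tau^j$ with $\omega_j$ of weighted degree at most $d(\alpha+j)$. Multiply by $\theta^p$.
\end{proof}

\begin{cor}\label{range}
The spectrum lies in $[i/d,\,i-i/d]$. The lattice $G_0$ is generated by closed forms of degree at most $i(d-2)$.
\end{cor}
\begin{proof}
A non--zero $i$--form has weighted degree at least $i$. This gives the lower bound. The second claim follows from the upper bound and Proposition \ref{degree}.

For the upper bound, let $a$ be the map from $\A^1$ to a point, and let $\Pi Q$ be the cone of $a^*a_*Q\to Q$. The functor $\Pi$ is exact on mixed Hodge modules and kills the constant ones \cite[\S4]{KS11}. Also $\Pi G=G$. So $G$ is an iterated extension of modules $\Pi Q$, with $Q$ simple and non--constant of weight $w\ge i$. By Proposition \ref{mhs}, a class in $\gr_F^m$ of the part $H_\alpha$ of the nearby cycles at infinity contributes the spectral number $\alpha+i-1-m$. It suffices to show that the contribution of $\Pi Q$ is invariant under $\beta\mapsto2i-w-\beta$.

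The quotient $\Pi Q/Q$ is constant with fibre $H^0(\A^1,Q)$. The nearby cycles of $Q$ carry the monodromy weight filtration centred at $w-1$. For $\alpha<1$, this and complex conjugation give the symmetry $(\alpha,m)\mapsto(1-\alpha,w-1-m)$, as required.

For $\alpha=1$ use the exact sequence
\[
0\to H^0(\PP^1,j_{!*}Q)\to H^0(\A^1,Q)\to(\operatorname{coker}N)(-1)\to0,
\]
where $j:\A^1\hookrightarrow\PP^1$ and $N$ acts on the unipotent nearby cycles of $Q$. The first term is pure of weight $w$. The last term lengthens each $N$--string centred at $w-1$ to a string centred at $w$. This gives the required symmetry $m\mapsto w-m$.
\end{proof}

\section{Deformation}

In this section $i=n$. Put
\[
g:=x_1^{d+1}+\dots+x_n^{d+1},\qquad B:=n(3d+4).
\]
Apply Section \ref{families} to $\Phi=f+sg$. Let $\sN$ be the module for $S=\A^1$, and let $L:=\sN(\A^2)$. On forms, $\partial_s$ acts as $\partial_s-\tau g$, and $L/sL=G$.

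Let $E\subset L[1/s]$ be the module for $S=\Gm$. The relations
\begin{equation}\label{reduce}
(d+1)s\,x_j^dq\equiv\theta\,\partial_{x_j}q-q\,\partial_{x_j}f,\qquad q\in\C[x],
\end{equation}
lower the degree, and $x_1^d,\dots,x_n^d$ is a regular sequence. So $E$ is free over $\C[\theta,s^{\pm1}]$, with basis $x^a\dd x$, $0\le a_j<d$. Lemma \ref{compare}(2) applies to it. In this section $V^\bullet$ refers to $s=0$.

\begin{lem}\label{exponent}
In $L[1/s]$ one has $[x^a\dd x]\in V^{-2(|a|+n)}$ for every $a$.
\end{lem}
\begin{proof}
Put $\xi=sx$, and let $f^h(x_0,x)$ be the homogenization of $f$. The graph of $\Phi$ over $\Gm$ is the open part $s\xi_0\ne0$ of the hypersurface
\[
g(\xi)+\xi_0f^h(s\xi_0,\xi)=ts^d\xi_0^{d+1}
\]
in $\PP^n\times\A^2$. Since $g=0$ is smooth in $\PP^{n-1}$, this hypersurface is smooth along $\xi_0=0$, and there $\xi_0,s,t$ are part of a coordinate system. Choose a projective resolution with normal crossing boundary that changes neither the graph nor a neighbourhood of $\xi_0=0$.

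Consider the form
\[
\xi^a\dd\xi\wedge\dd s/s=s^{|a|+n-1}x^a\dd x\wedge\dd s.
\]
It has a pole of order at most $|a|+n+1$ along $\xi_0=0$, and at most simple poles along the other boundary components. So it lies in step $|a|+n$ of the Hodge filtration, counted from the logarithmic forms. Its class therefore lies in $F_{|a|+n}$ of the Hodge module $L[1/s]$. By (H2), this is contained in $V^{-1-|a|-n}$.
\end{proof}

A \emph{formal solution} is a $k[s^{\pm1}]$--linear map
\[
\sigma:L[1/s]\otimes k\longrightarrow\bigoplus_{\beta\in\Q\cap[0,1)}s^\beta k(\!(s)\!)[\log s]
\]
that commutes with $\partial_s$. The formal solutions form a $k$--space of dimension at most $d^n$. The dimension can be smaller, because the singularity at $s=0$ may be irregular. We write $\ord$ for the least exponent of $s$ in a series.

\begin{lem}\label{order}
Let $u\in L[1/s]$. Then $\ord\sigma(u)\ge\beta$ for all $\sigma$ if and only if $\tau^pu\in V^\beta$ for large $p$. All exponents in formal solutions have denominator at most $2d^{2n}$.
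\end{lem}
\begin{proof}
Let $V'^\beta$ be the set of $u$ that satisfy the first condition. These sets exhaust $L[1/s]$ and are stable under $\tau$, $s$ and $s\partial_s$. They are also stable under $t$, since $u\mapsto\sigma(tu)-\theta^2\partial_\theta\sigma(u)$ is again a formal solution. Now $V^0$ is finitely generated under these four operators. So there is a $c$ with $V^\beta\subset V'^{\beta-c}$ for all $\beta$.

Hence each $\sigma$ factors through the V--adic completion of $L[1/s]\otimes k$, which is the regular singular module
\[
\bigoplus_{0\le\beta<1}(\gr_V^\beta\otimes k)(\!(s)\!).
\]
On $\gr_V^\beta\otimes k$, its solutions are the maps $v\mapsto s^\beta\lambda(\exp((s\partial_s-\beta)\log s)v)$, with $\lambda$ any linear form. They detect the V--order. Thus $u\in V'^\beta$ if and only if $u\in V^\beta\otimes k$. The $\gr_V^\beta$ are regular holonomic, so $\gr_V^\beta[\theta]$ has no $\C[\tau]$--torsion. This gives the first claim.

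An exponent class $\beta$ occurs exactly when $\gr_V^\beta$ is not constant. Nearby cycles are defined over $\Q$, so the corresponding roots of unity form a Galois stable set. It has at most $d^n$ elements. A root of unity of order $q$ has at least $\sqrt{q/2}$ conjugates, which gives the second claim.
\end{proof}

Call $\omega\in\Omega^n[\theta,s]$ \emph{moderate} if $\ord\sigma(\omega)\ge0$ for all $\sigma$. Let $\mathcal S$ be the space of those $\sigma$ with integer exponents such that, for all $|a|\le B$, the series $\sigma(x^a\dd x)$ is an element of $k$ plus terms of positive order.

\begin{thm}\label{limit}\
\begin{enumerate}
\item $G_0$ is the set of classes $[\omega|_{s=0}]$ of moderate forms $\omega$. For a class in $G_0\cap V_n$, one can take $\omega$ of degree at most $B$ in $x$, at most $n-1$ in $\theta$, and at most $2(B+n)$ in $s$.
\item The rule $\lambda_\sigma[\omega]:=\sigma(\omega)|_{s=0}$, for $\omega\in\Omega^n$, identifies $\mathcal S$ with the dual of $G\otimes k$.
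\end{enumerate}
\end{thm}
\begin{proof}
(1) Apply the top direct image, which is right exact, to $\sO[1/s]\to\sO[1/s]/\sO$ on $\C^n\times\A^1$. We obtain a surjection of $\sN[1/s]$ onto the direct image of $\sG(-1)$ from $s=0$. It sends $\omega/s$ to $\omega|_{s=0}$. Take unipotent vanishing cycles $\gr_V^{-1}$, and use the filtered isomorphism $s:\gr_V^{-1}\sN[1/s]\to\gr_V^0\sN$ of (H2). This gives a surjection of mixed Hodge modules on $\PP^1$,
\begin{equation}\label{special}
\gr_V^0\sN\longrightarrow\sG,\qquad[\omega]\mapsto[\omega|_{s=0}].
\end{equation}
It preserves our indexing of $F$, since $1/s$ generates the lowest step of $\sO[1/s]$.

Let $\omega$ be moderate and $p$ large. Then $\tau^p[\omega]$ lies in $V^0$ by Lemma \ref{order}, and in $(F_pL)[1/s]$ by Lemma \ref{compare}(2). By (H2) it lies in $F_pV^0L$. By \eqref{special}, $[\omega|_{s=0}]\in\theta^pF_pG\subset G_0$.

Conversely, let $u\in G_0\cap V_n$ and $p=n-1$. By Proposition \ref{mhs}, $\tau^pu\in H^0(\PP^1,F_p\sG)$. By (H1) and Lemma \ref{van}, applied to the kernel of \eqref{special}, it lifts to $H^0(\PP^1,F_p\gr_V^0\sN)$. The obstruction to lifting it further to $F_pV^0\sN$ is killed by $s$ and lies in the finite $\C[s]$--module
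\[
J:=H^1(\PP^1\times\A^1,F_pV^{>0}\sN).
\]
The sheaf $F_pV^{>0}/sF_pV^{>0}$ is an iterated extension of the $F_p\gr_V^\beta$ with $0<\beta\le1$. By (H3) and Lemma \ref{van}, it has no $H^1$. So $s$ is surjective on $J$, hence bijective, and the obstruction vanishes.

By Lemma \ref{compare}(1), the lift is the class of $\tau^p\omega$, where $\omega\in\Omega^n[\theta,s]$ has the stated degrees in $x$ and $\theta$. By Lemma \ref{order}, $\omega$ is moderate. Its terms of degree greater than $2(B+n)$ in $s$ are moderate by Lemma \ref{exponent}, so they can be dropped. Finally, $G_0\cap V_n$ generates $G_0$, and the moderate forms are a $\C[\theta]$--module.

(2) First consider the solutions with $\sigma(L)\subset k[[s]]$. For these, $\lambda_\sigma$ is well defined on $(L/sL)\otimes k$. The map $\sigma\mapsto\lambda_\sigma$ is bijective, with inverse given by Taylor's formula
\[
\sigma(\omega)=\sum_{j\ge0}\frac{(-\tau s)^j}{j!}\,\lambda[g^j\omega],\qquad\omega\in\Omega^n.
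\]
These solutions belong to $\mathcal S$. We show that $\mathcal S$ contains no others.

Let $\sigma\in\mathcal S$ be free of logarithms. The coefficient of $s^{-1}$ in $\sigma$ is a linear form on $(L/\partial_sL)\otimes k$. This space is $G^{n+1}\otimes k$ for the polynomial $f+sg$ of degree $d+2$ in $n+1$ variables. By Corollary \ref{range}, it is spanned by forms $s^jx^a\dd x$ with $|a|\le(n+1)d\le B$. So the linear form vanishes. Applying this to all $s^j\omega$ gives $\sigma(L)\subset k[[s]]$.

Suppose that $\sigma\in\mathcal S$ involves logarithms. Its last non--zero derivative $\sigma'$ with respect to $\log s$ is a solution without logarithms. It has positive order on all $x^a\dd x$ with $|a|\le B$. By the previous paragraph, $\sigma'(L)\subset k[[s]]$. These forms span $G\otimes k$, so $\lambda_{\sigma'}=0$. Hence $\sigma'=0$, a contradiction.
\end{proof}

\section{Lower cohomology}

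Let $r:=n-i$. For $1\le l\le r$ put
\[
h_l:=1+\sum_{j=1}^n(j+1)^{l-1}x_j^{d+1},\qquad\Phi_l:=f+y_1h_1+\dots+y_lh_l,
\]
and let $\Phi_0:=f$. The coefficients of $h_1,\dots,h_l$ form a Vandermonde matrix, so any $l$ columns are independent. Hence the projective closure of $Z_l:=\{h_1=\dots=h_l=0\}$ is a smooth complete intersection transversal to the hyperplane at infinity. Define
\[
\gamma(\omega):=\dd y_r\wedge\dd h_r\wedge\dots\wedge\dd y_1\wedge\dd h_1\wedge\omega.
\]

\begin{prop}\label{gysin}
The map $\gamma:G^i(\C^n,f)\to G^{n+r}(\C^{n+r},\Phi_r)$ is injective. It maps $V_\beta$ to $V_{\beta+r}$, and $G_0^i=\gamma^{-1}(G_0^{n+r})$.
\end{prop}
\begin{proof}
The Gysin morphism of $\{y_l=0\}\subset\C^{n+l}$ sends a closed form $\omega$ to
\[
(\dd-\tau\dd\Phi_l)(\dd y_l/y_l\wedge\omega)=\tau\,\dd y_l\wedge\dd h_l\wedge\omega.
\]
Thus $\tau^r\gamma$ is a composite of Gysin morphisms and raises $F$ by $r$. By (H5), it remains to prove that each of them is injective on $G$.

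The kernel of the $l$--th one is a quotient of $G^{i+2l-1}(\C^{n+l-1}\times\Gm,\Phi_l)$. By Lemma \ref{dwork}, this module is $G^{i+1}(Z\times\Gm,f+sh)$, where $Z=Z_{l-1}$, $h=h_l$ and $s=y_l$. Let $m:=\dim Z$, so that $m\ge i+1$. We show that $G^q(Z\times\Gm,f+sh)\otimes k=0$ for $q\le m$.

Put $v=1/s$ and
\[
J^q:=H^q\bigl(\Omega^\bullet(Z)\otimes k[v],\ v(\theta\dd-\dd f)-\dd h\bigr).
\]
Let $Z_\infty$ be the divisor at infinity of the closure $\ol Z$. Filter the complex by the subcomplexes with terms $\Omega^q_{\ol Z}(\log Z_\infty)((a+q(d+1))Z_\infty)\otimes k[v]$, $a\ge0$. Since $\deg f<d+1$, the differential on the successive quotients is $-\dd h$. By transversality, $\dd h$ has no zero along $Z_\infty$ as a section of $\Omega^1_{\ol Z}(\log Z_\infty)((d+1)Z_\infty)$. So the quotients are exact, and $J^q$ is finite over $k[v]$.

It also follows that $h$ has finitely many critical points on $Z$. So modulo $v$ the complex is exact in degrees below $m$. Thus $v$ is surjective on $J^q$ for $q<m$, which makes $J^q$ a torsion module, and $v$ is injective on $J^m$.

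The modules $J^q[s]$ form the cohomology relative to $\Gm$. They carry a connection, so they are torsion free. Hence $J^q[s]=0$ for $q<m$, and $J^m$ is free. On $J^m[s]$ the connection is $-v^2\partial_v-\tau h$. It acts as $-\tau h$ on each $v^aJ^m/v^{a+1}J^m$. This action is bijective because $0$ is a regular value of $h$ on $Z$. So the connection is injective, and the vanishing follows.
\end{proof}

\section{Duality}

In this section $f$ is cohomologically tame and $i=n$. For $u=[\omega(x,\theta)]$ write $\ol u:=[\omega(x',-\theta)]$. These classes form the lattice $\ol G_0$ of $-f(x')$. Let $f''$ be the Hessian matrix, and define
\[
\delta:=\Bigl[\det\Bigl(\int_0^1f''(x'+v(x-x'))\,\dd v\Bigr)\dd x\wedge\dd x'\Bigr]\in G_0\otimes_{\C[\theta]}\ol G_0.
\]
Up to sign, this is the Chern character of the diagonal matrix factorization. For its relation to residues in the local case, see \cite{PV12,Shk13}. The class $\delta$ is invariant under $u\otimes\ol u'\mapsto u'\otimes\ol u$.

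The higher residue pairing of $f$ is the sum of K.~Saito's local pairings \cite{SaK83}. We normalize it so that it reduces to the residue pairing modulo $\theta$.

\begin{lem}\label{bezout}
One has $t\delta=n\theta\delta$. The matrix $C$ of $\delta$ in a basis of $G_0$ is invertible over $\C[\theta]$, and $\delta$ is the tensor inverse to the higher residue pairing.
\end{lem}
\begin{proof}
Put $a_j=x_j-x_j'$ and $b_j=\int_0^1(\partial_{x_j}f)(x'+v(x-x'))\,\dd v$. Then $f(x)-f(x')=\sum a_jb_j$ and $\delta=\pm[\dd a\wedge\dd b]$. So the first claim is the pullback of the same identity for the quadratic form $\sum a_jb_j$.

Modulo $\theta$, the class $\delta$ is the Bezoutian of the partial derivatives of $f$, which is inverse to the residue pairing \cite{SS75}. Hence $\det C(0)\ne0$. By the first claim, $\det C$ solves a first order linear differential equation with no singular point in $\C^*$. So it has no zeros and is constant.

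For the last claim, complete at $\theta=0$. Replace $f$ by $f+\ell$ near its critical points, with $\ell$ a small linear form. Both pairings depend holomorphically on $\ell$ at each order in $\theta$. Both are flat, and they agree modulo $\theta$. For general $\ell$ the critical points are non--degenerate and have distinct values. The lattice is then a sum of rank one modules with distinct exponential factors, and a flat pairing is determined by its reduction modulo $\theta$. By continuity, the pairings agree for $\ell=0$.
\end{proof}

Extend $N$ and all splittings $\C(\!(\tau)\!)$--linearly to $\widehat G$. For a splitting $Y$, define $Y'$ by $(Y\otimes1+1\otimes\ol{Y'})\delta=n\delta$. Self--dual good bases are known to exist over $\C$ \cite{Sai89,DS03}. Averaging produces one over $K$.

\begin{prop}\label{selfdual}
The mean $(Y+Y')/2$ is a splitting. In the good basis attached to it, $C$ is constant.
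\end{prop}
\begin{proof}
By Lemma \ref{bezout}, $\delta$ is homogeneous of degree $n$ and is killed by $N\otimes1+1\otimes\ol N$. Transposing $[Y,N]=N$ therefore gives $[Y',N]=N$.

Let $u_\nu$ be a homogeneous basis of $U$, of degrees $\alpha_\nu$. Write
\[
\delta=\sum u_\nu\otimes\ol{u'_\nu}=\sum\phi(u_\nu)\otimes\ol{\psi_\nu}.
\]
The $u'_\nu$ form a basis of $\widehat G$. They are homogeneous of degree $n-\alpha_\nu$, and $Y'u'_\nu=(n-\alpha_\nu)u_\nu'$. The $\psi_\nu$ form a basis of $G_0$. Comparing leading terms shows that $\psi_\nu$ has leading term $u'_\nu$. So the $u'_\nu$ form a $\C[\theta]$--basis of $\gr^VG_0$, and $Y'$ is a splitting.

Splittings form an affine space, and $Y''=Y$ by the symmetry of $\delta$. After replacing $Y$ by the mean, we thus have $Y'=Y$. Then the $Y$--eigenvalue of $u'_\nu$ equals its degree, so $u_\nu'\in U$. The $\phi(u_\nu)$ form a $\C[[\tau]]$--basis of $U[[\tau]]$. Hence the entries of $C$ lie in $\C[\theta]\cap\C[[\tau]]=\C$.
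\end{proof}

\section{Good bases}

Formal solutions of any differential module over $k_0(z)$, with $k_0=K$ or $K(\theta)$, are defined as above. We compute them by the method of Frobenius, with a cyclic vector as in \cite{Kat87}.

\begin{lem}\label{frob}
Let a differential module of rank $\rho\le\ell$ be given by the matrix of $z\partial_z$ in a basis $\ul e$, with numerators and a common denominator of degree at most $\ell$ in $z$ and $\theta$. Assume that all formal solutions satisfy $\ord\sigma(e_j)\ge-\ell$, and that all their exponents have denominator at most $\ell$. Then the space of expansions of $\sigma(\ul e)$ up to order $\ell$ can be computed with $\ell^{O(1)}$ operations in $K$.
\end{lem}
\begin{proof}
Choose $z_0\in\{1,\dots,\ell+1\}$ where the denominator does not vanish. A triangular linear system yields $c=\sum_{j<\rho}(z-z_0)^jc_j$, with $c_j$ in the $k_0$--span of $\ul e$, such that $(z\partial_z)^jc$ has the value $e_{j+1}$ at $z_0$ for $0\le j<\rho$. So $c$ is cyclic.

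Cramer's rule gives its minimal operator $R=\sum_{j\ge0}z^jR_j(z\partial_z)$, normalized so that $R_0\ne0$. It also gives operators $Q_j$ with $e_j=Q_jc$. All degrees are $\ell^{O(1)}$. Formal solutions correspond to series $w=\sigma(c)$ with $Rw=0$. Such a series has order at least $-\ell$ and degree less than $\rho$ in $\log z$.

The operator $R_0(z\partial_z)$ is surjective on each $z^\beta k_0[\log z]$. So a finite sum $w$ with $\ord Rw>\ell'$ can be completed to a solution by adding terms of order greater than $\ell'$. The truncations of solutions at order $\ell'$ are therefore the solutions of one finite linear system. Take for $\ell'$ the sum of $\ell$ and the largest pole order of the $Q_j$, and apply the $Q_j$.
\end{proof}

All linear systems below have coefficients in $K$ or $K(\theta)$. Their solutions over $\C$ or $k$ are therefore spanned by solutions over these fields. For a space $T$ of forms, $[T]$ denotes the $\C$--span of its classes.

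\begin{alg}\label{A}\

\noindent Input: A polynomial $f$.

\noindent Output: An isomorphism $\kappa:G^n\otimes k\to k^\mu$, given on all $x^a\dd x$ with $|a|\le B$, and a space $T$ of forms of degree at most $B$ with $G^n_0\cap V_n\subset[T]\subset G^n_0$.
\begin{enumerate}
\item Using \eqref{reduce}, express all $x^a\dd x$ with $|a|\le B$ in the monomial basis of $E$, in order of increasing degree. This also gives the matrix of $s\partial_s$.
\item Using Lemma \ref{frob}, compute the space of expansions of $(\sigma(x^a\dd x))_{|a|\le B}$ up to and including order $0$.
\item Solve the linear conditions that define $\mathcal S$. Let $\kappa$ consist of a basis of the resulting forms $\lambda_\sigma$.
\item Solve the linear conditions for a form $\omega$ with the degrees of Theorem \ref{limit}(1) to be moderate. Let $T$ be the space of the forms $\omega|_{s=0}$.
\end{enumerate}
\end{alg}

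\begin{lem}
Algorithm \ref{A} is correct and takes $d^{O(n)}$ operations.
\end{lem}
\begin{proof}
Correctness is Theorem \ref{limit}. There are $\binom{B+n}n\le(9d+15)^n$ monomials. Their coordinates in step (1) have degree at most $B$ in $\theta$ and in $1/s$. By Lemmas \ref{exponent} and \ref{order}, Lemma \ref{frob} applies with $\ell=d^{O(n)}$. The remaining systems have size and degree $d^{O(n)}$.
\end{proof}

\begin{alg}\label{B}\

\noindent Input: A polynomial $f$ and an integer $1\le i\le n$.

\noindent Output: A good basis $\ul\phi$ of $G_0^i$ and the matrices $A_0$, $A_1$.
\begin{enumerate}
\item Apply Algorithm \ref{A} to $\Phi_r$, where $r=n-i$. Call the result $\kappa,T'$.
\item Compute the space $T$ of closed $\omega\in\Omega^i[\theta]$ of weighted degree at most $di$ such that $\kappa\gamma(\omega)\in\kappa(T')$.
\item Using $\kappa\gamma$, select a $k$--basis of $G^i\otimes k$ in $T$ and compute the matrix of $t$.
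\item Apply Lemma \ref{frob} with $z=\tau$. Obtain $H_\alpha$, $F_\bullet$, $N$, and the homogeneous components of positive degree of the elements of $T$.
\item Solve the linear equations for a splitting $Y$. Compute a homogeneous basis $u_\nu$ of $U$ and the classes $\phi(u_\nu)\in[T]$.
\item If $f$ is given as cohomologically tame, compute $C$ and $Y'$, replace $Y$ by $(Y+Y')/2$, and recompute the $u_\nu$ and $\phi(u_\nu)$.
\item Solve for a closed form $\phi_\nu$ of weighted degree at most $d\alpha_\nu$ with class $\phi(u_\nu)$. Return $\ul\phi$ and the matrix of $t$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial $\Phi_r$ has fewer than $2n$ variables and degree at most $d+2$. So step (1) takes $d^{O(n)}$ operations, and $\mu=d^{O(n)}$. For $\omega$ as in step (2), the forms $\gamma(\omega)$ and $\gamma(t\omega)$ have degree at most $(n+1)d$, so $\kappa$ is known on them. By Propositions \ref{degree} and \ref{gysin},
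\begin{equation}\label{sandwich}
G_0\cap V_i\subset[T]\subset G_0.
\end{equation}

We check the hypotheses of Lemma \ref{frob} in step (4). After clearing one denominator, the vectors in $\kappa\gamma(T)$ have polynomial entries of degree at most some $\ell=d^{O(n)}$. By \eqref{sandwich}, $[T]$ contains a good basis. The coordinates of an element of $[T]$ in this basis are polynomials in $\theta$. By Cramer's rule their degree is at most $\mu\ell$. Hence $[T]\subset V_{i+\mu\ell}$, which bounds the orders from below. The monodromy at infinity is defined over $\Q$, so the denominators are at most $2\mu^2$.

The formal solutions with exponents in $-\alpha+\Z$ correspond to the linear forms $\lambda$ on $H_\alpha$. On an element with components $\theta^qh_q\in\theta^qH_\alpha$, such a solution takes the value
\[
\sum_q\tau^{-\alpha-q}\lambda\bigl(\exp(-N\log\tau)h_q\bigr).
\]
The terms of negative order on $T$ determine $\lambda$, because $G_0\cap V_{\alpha+i-1}$ maps onto $\theta^{i-1}H_\alpha$. So these terms give $H_\alpha$, $N$ and the components of positive degree. By \eqref{sandwich}, the leading terms of $[T]\cap V_{\alpha+p}$ give $F_pH_\alpha$ for $p<i$.

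The equations for $Y$ are solvable over $\C$, hence over $K$. The eigenvalues of $Y$ are known rational numbers. The condition that defines $\phi(u)$ involves only components of positive degree, and $\phi(u)\in[T]$ by \eqref{sandwich}. So step (5) yields a good basis, by Proposition \ref{saito}.

The form defining $\delta$ has degree at most $n(d-2)$, so $\kappa$ gives $C$. Lemma \ref{bezout} and Proposition \ref{selfdual} then prove (3). The systems in step (7) are solvable by Proposition \ref{degree}. Together with Corollary \ref{range}, this proves (2).

The whole computation consists of a bounded number of rounds. Apart from additions and multiplications of the data, a round is of one of two kinds. It may iterate \eqref{reduce} or $z\partial_z$ at most $d^{O(n)}$ times, and then degrees and bit sizes grow additively. Or it may solve $d^{O(n)}$ linear systems of size $d^{O(n)}$, whose entries are polynomials of degree $d^{O(n)}$ in at most two variables. The solutions are then quotients of minors, and fraction free elimination finds them at polynomial cost. This holds for operations in $K$ and, over $\Q$, for bit operations. This proves (1).
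\end{proof}

\begin{rem}
Let $Z\subset\C^n$ be smooth of codimension $c$, defined by $r$ equations of degree at most $d$. By Lemma \ref{dwork}, the matrices $A_0$ and $A_1-c$ computed for $f+\sum y_lh_l$ in degree $i+2c$ are those of a good basis of $G_0^i(Z,f)$. The cost is $d^{O(n+r)}$. This covers all regular functions on smooth affine varieties, and in particular degenerate Laurent polynomials.
\end{rem}

\section{Examples}\label{examples}

\begin{exmp}
Let $f=x_1^d+\dots+x_i^d$ on $\C^n$. The forms $x^a\dd x_1\wedge\dots\wedge\dd x_i$ with $a\in[0,d-2]^i$ are a good basis of $G_0^i$, with spectral numbers $(|a|+i)/d$. By Euler's formula, a closed form of weighted degree at most $e$ has its class in $V_{e/d}$. So all bounds in Theorem \ref{main}(2) are attained. For $i=n$, forms of degree less than $n(d-2)$ do not generate $G_0/\theta G_0$.
\end{exmp}

\begin{exmp}
Let $f=x+x^2y$ \cite{Bro88}. The general fibre is $\C^*$, so $G^2$ has rank one. There are no critical points, so the image of $\Omega^2[\theta]$ is all of $G^2$, which is not finite over $\C[\theta]$. The class $\phi=[x\,\dd x\wedge\dd y]$ induces $\pm\dd x/x$ on the fibres and is non--zero. The relations $x^2q\equiv\theta\partial_yq$ and $(1+2xy)q\equiv\theta\partial_xq$ give
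\[
t\phi=\theta\phi,\qquad[\dd x\wedge\dd y]=-\tau\phi.
\]
By Corollary \ref{range} the spectrum lies in $[2/3,4/3]$, so $\phi$ is a good basis. Even the class of $\dd x\wedge\dd y$ lies outside $G_0^2$.
\end{exmp}

\begin{exmp}
Let $f=x^2y^2$. The general fibre consists of two copies of $\C^*$. A good basis of $G_0^1$ is $\dd(xy)$, with spectral number $1/2$. The first cohomology of the fibre has type $(1,1)$, so the spectrum of $G_0^2$ lies in $(0,1]$. Hence $\dd x\wedge\dd y$ and $xy\,\dd x\wedge\dd y$ form a good basis of $G_0^2$, with $A_0=0$ and spectrum $1/2,1$. The mean value is $3/4$, whereas it is $1$ for every tame polynomial in two variables.
\end{exmp}

\end{document}
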